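\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Property}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill\rule{5pt}{5pt}\par\medskip}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ca}{{\cal A}}
\newcommand{\ce}{{\cal E}}
\newcommand{\cf}{{\cal F}}
\newcommand{\ch}{{\cal H}}
\newcommand{\cm}{{\cal M}}
\newcommand{\cn}{{\cal N}}
\newcommand{\co}{{\cal O}}
\newcommand{\cz}{{\cal Z}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\lda}{\lambda}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}

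\title{\sffamily The super-Yangian is the full symmetry algebra of the\\
non-linear super-Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the symmetry algebra of the non-linear Schr\"odinger equation on the line with $M$ bosons and $N$ fermions, for both signs of the coupling. We first show that a polynomial charge, local or multilocal, which is conserved by the Hamiltonian alone belongs to the super-Yangian $Y(gl(M|N))$. This holds at the quantum level and, apart from the case of one free fermion, at the classical level. We then prove that on Fock space the super-Yangian and the hierarchy generate each other's commutants. Finally, we decompose the Fock space into irreducible super-Yangian modules, bound states included. This yields a Zamolodchikov--Faddeev (ZF) algebra for the attractive model, and a closed formula for the super-Yangian generators of all levels in terms of it.
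\end{abstract}

\section{Introduction}

An integrable field theory with internal degrees of freedom usually has two families of conserved quantities: a hierarchy of commuting Hamiltonians, and a non-abelian algebra of non-local charges. For the non-linear Schr\"odinger (NLS) equation on the line \cite{Skly,Gut}, the second family is a Yangian. This was found in \cite{MuWa} for spin $\frac12$ fermions, and in \cite{MRSZ} for any number of bosons or of fermions. Caudrelier and Ragoucy \cite{CR} treated the non-linear super-Schr\"odinger (NLSS) equation, in which $M$ bosons and $N$ fermions repel each other. They showed that its classical and quantum hierarchies commute with a super-Yangian $Y(gl(M|N))$. They also computed three levels of generators in terms of the classical fields, and two levels in terms of the Zamolodchikov--Faddeev (ZF) algebra.

These works leave two questions open. The first is whether the model has other symmetries. The second concerns the attractive regime, where the ZF operators no longer generate the Hilbert space. As observed in the conclusion of \cite{MRSZ}, extending the ZF realization of the Yangian to that regime requires the complete spectrum of bound states.

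Several ingredients for an answer are available. The $\delta$-interaction can be described by Dunkl operators \cite{Poly,MuWa,Vlaar}, from which Yangian generators are built as in \cite{BGHP,CC}. The underlying algebra is Drinfeld's duality between Yangians and degenerate affine Hecke algebras \cite{Dri}, extended to the graded case in \cite{LuMu}. For $N=0$, the Yangian is known to map onto the corresponding Schur algebra, see \cite{BI}. In the spin Calogero--Sutherland model, whose spectrum is discrete, the space of states has been decomposed into irreducible Yangian modules \cite{TU}. The bound states of the $\delta$-gas and their scattering go back to \cite{McG,Yang}. Their completeness was proved for one bosonic component in \cite{Ox,HO,PS}, and its relation to spherical modules of the Hecke algebra is due to Heckman and Opdam \cite{HO}. We are not aware of a classification of the symmetries of the multicomponent model, nor of a proof of its decomposition under the Yangian in the attractive regime, even for $N=0$.

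In this article we answer both questions, for all $M$, $N$ and every real coupling $g\neq0$. We construct the hierarchy as a family of commuting self-adjoint operators (section \ref{sec2}), and express the diagonal blocks of the quantum monodromy matrix through Dunkl operators (section \ref{sec3}). The main results are in section \ref{sec4}. The multilocal charges conserved by the NLSS Hamiltonian are exactly the elements of the super-Yangian (Theorems \ref{th-cl} and \ref{th-qu}). Without any locality assumption, the super-Yangian generates the whole commutant of the hierarchy (Theorem \ref{th-comm}). In section \ref{sec5} we decompose the Fock space and write all the generators in terms of a ZF algebra which contains the bound states. Only this last section uses the one-component completeness theorem.

\section{The NLSS equation and its hierarchy\label{sec2}}

\subsection{The model}

Let $V=\CC^{M|N}$, with $K=M+N\geq1$, and let $g$ be real and non-zero. The conventions on gradings and auxiliary spaces are in the appendix. The column $\Phi$ and the row $\Phi^\dagger$ have components $\phi_j$ and $\phi_j^\dagger$, bosonic for $j\le M$ and fermionic for $M<j\le K$. Denoting time by $\tau$, the NLSS equation and its Lax matrix are \cite{CR}
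\begin{equation}
i\partial_\tau\Phi=-\partial_x^2\Phi+2g\,(\Phi^\dagger\Phi)\,\Phi,\qquad
\begin{pmatrix} i\lda/2& i\sqrt g\,\Phi\\ -i\sqrt g\,\Phi^\dagger&-i\lda/2\end{pmatrix}.
\label{nlss}
\end{equation}
With $Z=z_1-z_2+\dots+z_{2m-1}-z_{2m}$, the diagonal blocks of the monodromy matrix read
\begin{align}
t(\lda)&=1+\sum_{m\ge1}g^m\int_{z_1>\dots>z_{2m}}\!\!dz\;e^{-i\lda Z}\,
\Phi(z_1)\Phi^\dagger(z_2)\cdots\Phi(z_{2m-1})\Phi^\dagger(z_{2m}),\label{def-t}\\
D(\lda)&=1+\sum_{m\ge1}g^m\int_{z_1>\dots>z_{2m}}\!\!dz\;e^{i\lda Z}\,
\Phi^\dagger(z_1)\Phi(z_2)\cdots\Phi^\dagger(z_{2m-1})\Phi(z_{2m}).\label{def-D}
\end{align}
We take $\im\lda<0$ in (\ref{def-t}) and $\im\lda>0$ in (\ref{def-D}). The expansion
$t_{ij}(\lda)=\delta_{ij}+\sum_{r\ge0}t_{ij}^{(r)}\lda^{-r-1}$
defines the super-Yangian generators, and $D(\lda)$ generates the hierarchy. The quantum versions are obtained by normal ordering.

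The Fock space of the canonical fields is $\cf=\bigoplus_n\cf_n$, where
$$
\cf_n=\{\psi\in\ch\otimes V^{\otimes n}:\ s_{ab}\psi=P_{ab}\psi\ \text{ for all } a\ne b\},
\qquad \ch=L^2(\RR^n).
$$
Here $s_{ab}$ exchanges $x_a$ and $x_b$, and $P_{ab}$ is the super-permutation. A vector of $\cf_n$ is determined by its restriction to the chamber $C=\{x_1>\dots>x_n\}$. The Hamiltonian acts on the factor $\ch$ only:
\begin{equation}
H=\sum_a p_a^2+2g\sum_{a<b}\delta(x_a-x_b),\qquad p_a=-i\partial_a .
\label{ham}
\end{equation}
Let $W^m$ be the Sobolev spaces of $\RR^n$. By the trace inequality, (\ref{ham}) is a continuous map $W^1\to W^{-1}$ whose quadratic form is closed and bounded below. It thus defines a self-adjoint operator with domain $\{\psi\in W^1:H\psi\in\ch\}$.

We choose a constant $c_n$ such that $\Lambda=(H+c_n)^{1/2}\ge1$. The domain of $\Lambda$ is $W^1$. We write $\ch^\infty$ for the space of \emph{smooth vectors}, the common domain of all powers of $\Lambda$, and $\ch^E$ for the spectral subspace $H\le E$. The spaces $\cf_n^\infty$ and $\cf_n^E$ are defined in the same way, and $\cf^\infty$ is the algebraic sum of the $\cf_n^\infty$.

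\subsection{Dunkl operators}

With $\theta_{ab}=\theta(x_a-x_b)$ the step function, we set
\begin{equation}
y_a=p_a-ig\sum_{b\neq a}\theta_{ba}s_{ab},\qquad d_a=y_a+ig\sum_{b<a}s_{ab}.
\label{dunkl}
\end{equation}
These operators differ from $p_a$ by bounded operators, so they map $W^1$ to $\ch$ and $\ch$ to $W^{-1}$. For $w$ in the symmetric group $S_n$ one has $wy_aw^{-1}=y_{w(a)}$. If $w_0$ is the order-reversing permutation, then
\begin{gather}
y_a^*=p_a+ig\sum_{b\ne a}\theta_{ab}s_{ab}=y_a+ig\sum_{b\neq a}s_{ab},\qquad
d_a^*=w_0\,d_{n+1-a}\,w_0,\label{adj}\\
d_a\psi=p_a\psi\quad\text{in } C.\label{inC}
\end{gather}
The next relations are well known away from the hyperplanes $x_a=x_b$. We need them on the whole of $\RR^n$, and prove them in the appendix.

\begin{lem}\label{lem-dunkl}
As maps from $W^1$ to $W^{-1}$, one has $d_ad_b=d_bd_a$ and $\sum_ad_a^2=H$.
\end{lem}

Let $\ca_n$ be the degenerate affine Hecke algebra. It is generated by $S_n$ and commuting elements $d_1,\dots,d_n$, with
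$$
s_{a,a+1}\,d_a-d_{a+1}\,s_{a,a+1}=-ig,\qquad [s_{a,a+1},d_b]=0\quad(b\ne a,a+1).
$$
We recall that the elements $d^\alpha w$ form a basis of $\ca_n$, and that symmetric polynomials in the $d_a$ are central. The second formula in (\ref{dunkl}) defines elements $y_a\in\ca_n$, which again obey $wy_aw^{-1}=y_{w(a)}$. Let $e=\frac1{n!}\sum_ww$. In $ef(d)e$ one can symmetrize the polynomial $f$ at the cost of terms of lower degree. By induction,
\begin{equation}
e\,\ca_n\,e=\{z(d)\,e:\ z\text{ a symmetric polynomial}\}.
\label{sph}
\end{equation}

\begin{prop}\label{prop-reg}
The domain of $H$ is $\{\psi\in W^1: d_a\psi\in W^1\text{ for all }a\}$. The operators $d_a\Lambda^{-1}$ are bounded and commute with $H$. Hence $\ca_n$ acts on $\ch^\infty$, and it acts on each $\ch^E$ as a $*$-algebra of bounded operators.
\end{prop}
\prf If $\psi$ and all the $d_a\psi$ are in $W^1$, then $H\psi=\sum d_a^2\psi\in\ch$. Conversely, let $\psi$ be in the domain of $H$ and put $u_a=d_a\psi\in\ch$. Lemma \ref{lem-dunkl} gives $d_au_b-d_bu_a=0$ and $\sum d_au_a\in\ch$. Since $d_a-p_a$ is bounded, the curl and the divergence of $u$ are square integrable. The identity
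$$
|k|^2|\hat u|^2=|k\cdot\hat u|^2+\sum_{a<b}|k_a\hat u_b-k_b\hat u_a|^2
$$
for the Fourier transform then shows that $u_a\in W^1$.

If moreover $H\psi\in W^1$, two applications of Lemma \ref{lem-dunkl} give
$Hd_a\psi=\sum_bd_bd_ad_b\psi=d_aH\psi\in\ch$. Taking $\psi=\Lambda^{-3}f$, we find that the bounded operator $d_a\Lambda^{-1}$ commutes with $\Lambda^{-2}$. Stability under adjoints follows from (\ref{adj}).
\finprf

\begin{defi}
The quantum hierarchy is $H^{(r)}=\sum_ad_a^r$, $r\ge0$.
\end{defi}
By (\ref{adj}), the $H^{(r)}$ are bounded, self-adjoint and commuting on each $\ch^E$. Their closures are therefore self-adjoint, with commuting spectral projections. The first three are the particle number, the momentum and $H$. We denote by $\cz$ the algebra of bounded measurable functions of the $H^{(r)}$, on whichever space is under consideration.

\subsection{A cyclic vector}

By (\ref{inC}) and the Sobolev inequality on the convex cone $C$, a vector $\psi\in\ch^\infty$ is smooth on $\overline C$, and
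\begin{equation}
\sup_C|p^\alpha\psi|\le c^{|\alpha|+1}\,\|\Lambda^{|\alpha|+n}\psi\|
\label{sob}
\end{equation}
for a constant $c$. The same holds in the other chambers $wC$. Since $\psi\in W^1$, its values agree across the walls, so $\psi$ is continuous on $\RR^n$. We can thus define $v\in\ch$ by
\begin{equation}
\langle v,\psi\rangle=(e^{-H}\psi)(0)\qquad\text{for all }\psi\in\ch.
\label{def-v}
\end{equation}
This vector is $S_n$-invariant and lies in the range of $e^{-H/2}$. In particular it is smooth.

\begin{lem}\label{lem-cyc}
The space $\ca_nv$ is dense in $\ch$.
\end{lem}
\prf Let $\psi$ be orthogonal to $\ca_nv$, and put $f=we^{-H}\psi$ with $w\in S_n$. Then $(d^\alpha f)(0)=0$ for all $\alpha$. By (\ref{inC}), the Taylor series of $f|_{\overline C}$ at the origin vanishes. Now $\|\Lambda^me^{-H}\|\le c_1^{m+1}\sqrt{m!}$ for a constant $c_1$, so (\ref{sob}) shows that the Taylor remainder tends to zero at every point of $C$. Hence $f=0$ on $C$. As $w$ is arbitrary, $e^{-H}\psi=0$ and $\psi=0$.
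\finprf

\section{Quantum monodromy matrix and super-Yangian\label{sec3}}

\subsection{Factorization of the diagonal blocks}

We gather the quantum operators $t_{ij}(\lda)$ in a matrix $T(\lda)$ acting in an auxiliary space labelled $0$, see (\ref{def-T}), and we set
$$
R_{0a}(\lda)=1-\frac{ig}{\lda}\,P_{0a}.
$$
The following identity is standard in the theory of the Drinfeld functor, see e.g.\ \cite{KN} for $N=0$.

\begin{lem}\label{lem-prod}
Let $\cm$ be an $\ca_n$-module, and let $\psi\in V\otimes\cm\otimes V^{\otimes n}$ obey $s_{ab}\psi=P_{ab}\psi$ for $1\le a<b\le m$. Then, as series in $\lda^{-1}$,
$$
\Big(1-ig\sum_{a=1}^mP_{0a}(\lda-y_a)^{-1}\Big)\psi=R_{01}(\lda-d_1)\cdots R_{0m}(\lda-d_m)\,\psi .
$$
\end{lem}
\prf Call $T_m$ the operator on the left, and put $\rho_a=(\lda-y_a)^{-1}\psi$. For $a<m$ we have $s_{am}\rho_m=P_{am}\rho_a$, so that
$(\lda-d_m)\rho_m=\psi-ig\sum_{a<m}P_{am}\rho_a$.
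We multiply by $P_{0m}$ and use $P_{0m}P_{am}=P_{0a}P_{0m}$, which gives
$(\lda-d_m)P_{0m}\rho_m=T_{m-1}P_{0m}\psi$.
Since $d_m$ commutes with $T_{m-1}$, we get $T_m\psi=T_{m-1}R_{0m}(\lda-d_m)\psi$. The vector $R_{0m}(\lda-d_m)\psi$ satisfies the hypothesis for $m-1$, and we conclude by induction.
\finprf

\begin{theo}\label{th-mono}
In their respective half-planes, the normal-ordered series (\ref{def-t}) and (\ref{def-D}) are bounded operators on $\cf_n$ which commute with $\cz$. One has
\begin{equation}
T(\lda)=1-ig\sum_{a=1}^nP_{0a}\,(\lda-y_a)^{-1}.
\label{resolv}
\end{equation}
On $\cf_n^E$, for $|\lda|$ large enough,
\begin{equation}
T(\lda)=R_{01}(\lda-d_1)\cdots R_{0n}(\lda-d_n),\qquad
D(\lda)=\prod_{a=1}^n\Big(1+\frac{ig}{\lda-d_a}\Big).
\label{fact}
\end{equation}
\end{theo}
\prf \emph{The block $t$.} Let $G_a=-i(\lda-p_a)^{-1}$. This bounded operator moves particle $a$ from $z$ to any $z'<z$, with weight $e^{-i\lda(z-z')}$. The operator $\Theta_a=\sum_b\theta_{ba}s_{ab}$ exchanges the position of particle $a$ with that of a particle on its left.

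The integrand of the $m$-th term of $t_{ij}(\lda)$ is
$$
(-1)^{[i][j]}e^{-i\lda Z}:\phi_j^\dagger(z_{2m})\phi_i(z_1)\prod_{\alpha=1}^{m-1}\Phi^\dagger(z_{2\alpha})\Phi(z_{2\alpha+1}):\,.
$$
By (\ref{second}), it moves one particle $a$ from $z_1$ to $z_{2m}$, acting on it with $E_{ji}$, and moves $m-1$ other particles from $z_{2\alpha+1}$ to $z_{2\alpha}$. The integral is therefore
$(-1)^{[i][j]}\sum_aE_{ji}^{(a)}G_a(\Theta_aG_a)^{m-1}$.
In this product particle $a$ always travels to the left, so it never meets the same partner twice, and $(\Theta_aG_a)^n=0$. Since $y_a=p_a-ig\Theta_a$, the finite sum $i\sum_{m\geq1} G_a(g\Theta_aG_a)^{m-1}$ equals $(\lda-y_a)^{-1}$. This proves (\ref{resolv}).

For large $|\lda|$, the resolvent is given on $\ch^E$ by its Neumann series. It then preserves $\ch^E$ and commutes there with $\cz$, and by analyticity this remains true in the whole half-plane. The first formula of (\ref{fact}) is Lemma \ref{lem-prod}.

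\emph{The block $D$.} By (\ref{second}), $D=\sum_{\ba}g^mD_\ba$, where $\ba=(a_1,\dots,a_m)$ runs over the sequences of $m\ge0$ distinct indices and
$$
(D_\ba\psi)(x)=\int_{x_{a_1}>z_1>x_{a_2}>\dots>x_{a_m}>z_m}dz\;
e^{i\lda\sum_\alpha(x_{a_\alpha}-z_\alpha)}\,\psi\big(x|_{x_{a_\alpha}\to z_\alpha}\big).
$$
This formula defines a bounded operator on all of $\ch$, and $D$ commutes with $S_n$.

We compute $[\partial_a,D_\ba]$ on test functions. It vanishes if $a\notin\ba$. If $a=a_\alpha$, it is obtained by applying $\partial_{x_a}+\partial_{z_\alpha}$ to the kernel, which produces one boundary term for each neighbour $b$ of $a$ in $\ba$. For $b=a_{\alpha+1}$, the term has $z_\alpha=x_b$. It equals $D_{\ba\setminus b}\,s_{ab}$ with the additional constraint $x_a>x_b>z_{\alpha+1}$, that is $[\theta_{ab},D_{\ba\setminus b}]s_{ab}$. For $b=a_{\alpha-1}$, the term is likewise
$-[\theta_{ba},D_{\ba\setminus a}]s_{ab}=[\theta_{ab},D_{\ba\setminus a}]s_{ab}$.
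Every sequence containing exactly one of $a,b$ arises once in this way. For the other sequences, $D_\ba$ commutes with $\theta_{ab}$. Hence
$$
[\partial_a,D]=g\sum_{b\neq a}[\theta_{ab}s_{ab},D].
$$
So $D$ preserves $W^1$ and commutes with $y_a^*$, and then with $d_a$. By Property \ref{prop-reg} it commutes with $H$, with $\ca_n$ and with $\cz$.

Now let $\psi\in\ch^E$ be symmetric and let $|\lda|$ be large. The terms with $m\ge2$ vanish as $x\to0$. If $\epsilon_a$ denotes the $a$-th unit vector of $\RR^n$, we get
$$
(D\psi)(0)=\psi(0)+g\sum_a\int_{-\infty}^0e^{-i\lda z}\psi(z\epsilon_a)\,dz .
$$
In the region where $x_a$ is the smallest coordinate, $y_a^*=p_a$. Thus the bounded function $\rho=(\lda-y_a^*)^{-1}\psi$ obeys $(\lda+i\partial_z)\rho(z\epsilon_a)=\psi(z\epsilon_a)$ for $z<0$, and the last integral equals $i\rho(0)$. The adjoint of Lemma \ref{lem-prod} for $V=\CC^{1|0}$ states that, on symmetric vectors,
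$$
1+ig\sum_a(\lda-y_a^*)^{-1}=\prod_a\Big(1+\frac{ig}{\lda-d_a}\Big).
$$
Let $X$ be the difference between $D$ and this product. We have shown that $(X\psi)(0)=0$ for symmetric $\psi\in\ch^E$. Since $X$ commutes with $S_n$, this holds for all $\psi\in\ch^E$. The range of $X$ is then stable under $\ca_n$ and $e^{-H}$, and consists of functions vanishing at $0$. It is orthogonal to $\ca_nv$, so $X=0$ by Lemma \ref{lem-cyc}.
\finprf

The second formula of (\ref{fact}) is the operator form of the familiar eigenvalue of $D(\lda)$ \cite{Skly,MRSZ}. Its logarithm shows that the coefficients of $D(\lda)$ and the $H^{(r)}$ generate the same algebra. The first formula shows that the $t_{ij}^{(r)}$ act on $\cf^\infty$. Since the $d_a$ commute, the Yang--Baxter equation gives, as in \cite{BGHP},
\begin{equation}
R_{00'}(\lda-\mu)T_0(\lda)T_{0'}(\mu)=T_{0'}(\mu)T_0(\lda)R_{00'}(\lda-\mu).
\label{RTT}
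\end{equation}
These are the defining relations of $Y=Y(gl(M|N))$. The quantum symmetry of \cite{CR} thus holds for both signs of $g$.

\subsection{Generators of all levels in terms of canonical fields}

For $q=E_{i_1j_1}k_1^{r_1}\otimes\dots\otimes E_{i_sj_s}k_s^{r_s}$ and $p=-i\partial_x$, we put
\begin{equation}
\co(q)=\int_{x_1>\dots>x_s}dx\,:(\phi^\dagger_{i_1}p^{r_1}\phi_{j_1})(x_1)\cdots(\phi^\dagger_{i_s}p^{r_s}\phi_{j_s})(x_s):
\label{def-O}
\end{equation}
and extend this linearly to $q\in\End(V^{\otimes s})[k_1,\dots,k_s]$. A \emph{symbol} is a finite sequence $\bq=(q_s)_{s\ge0}$ of such polynomials, and $\co(\bq)=\sum_s\co(q_s)$. As a map $\cf_n^\infty\to\cf_n$, it is given in the open chamber $C$ by the differential operator
\begin{equation}
\bq_{[n]}(p)=\sum_s\ \sum_{a_1<\dots<a_s}(q_s)_{a_1\dots a_s}(p_{a_1},\dots,p_{a_s}).
\label{symb}
\end{equation}
By (\ref{inC}), it is bounded by a power of $\Lambda$. The operators (\ref{symb}) determine $\bq$, by induction on $n$. The product of two such families is again one, as is seen by collecting the terms according to the set of particles involved.

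From (\ref{inC}) and (\ref{fact}) we read off the following formula.

\begin{prop}\label{prop-fields}
Let $h_m$ be the complete symmetric polynomial of degree $m$. For all $r\ge0$, the coefficient of $\lda^{-r-1}$ in $T(\lda)$ is
$$
T^{(r)}=\sum_{s=1}^{r+1}(-ig)^s\,\co\big(P_{01}\cdots P_{0s}\,h_{r+1-s}(k_1,\dots,k_s)\big).
$$
\end{prop}
Likewise $H^{(r)}=\co(k_1^r)$. No contact term appears, because the derivatives are taken in the open chamber and act on smooth vectors.

\section{Maximality of the super-Yangian symmetry\label{sec4}}

\subsection{Classical charges}

The classical fields are Schwartz functions with values in a Grassmann algebra with arbitrarily many generators.

\begin{defi}
A density is a polynomial in the fields and their derivatives, with constant coefficients and no constant term. A multilocal functional is a finite linear combination of $1$ and of integrals
$$
[\rho_1|\cdots|\rho_s]=\int_{x_1>\dots>x_s}dx\,\rho_1(x_1)\cdots\rho_s(x_s),
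$$
where the $\rho_\alpha$ are densities.
\end{defi}
Multilocal functionals form an algebra, since a product of two ordered integrals is a sum of ordered integrals. We use three gradings. The \emph{degree} is the number of fields. The \emph{excess} is the number of $\phi^\dagger$'s minus the number of $\phi$'s, and a density of excess zero is \emph{neutral}. The \emph{dimension} is the number of fields and derivatives minus the number of integrations. The time derivative defined by (\ref{nlss}) preserves the excess and raises the dimension by $2$. It preserves the subalgebra $\cn$ spanned by $1$ and the integrals whose densities are all neutral.

We fix a basis, made of monomials, of the space $\cal L$ of densities modulo total derivatives. We choose it to contain $\phi_j$, $\phi_j^\dagger$ and $\phi_i^\dagger p^r\phi_j$. Its elements are called \emph{letters}, and an integral $[\rho_1|\cdots|\rho_s]$ of letters is a \emph{word} of length $s$. The next lemma is a version of the independence of iterated integrals \cite{Chen}.

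\begin{lem}\label{lem-words}
The words form a basis of the multilocal functionals. The words in neutral letters form a basis of $\cn$.
\end{lem}
\prf A total derivative can be integrated out. This shortens the integral and preserves $\cn$, so the words span in both cases.

Suppose that a combination of words of maximal length $s$ vanishes. Take field configurations $\Phi_1,\dots,\Phi_s$ supported in disjoint intervals $I_1>\dots>I_s$ and built on independent Grassmann generators. Evaluate the combination on $\sum_{\alpha\in S}\Phi_\alpha$, and form the alternating sum over $S\subset\{1,\dots,s\}$. Only the terms with an integration point in each interval survive. The shorter words disappear, and $[\rho_1|\cdots|\rho_s]$ becomes $\prod_\alpha\int\rho_\alpha[\Phi_\alpha]$. These products are linearly independent, because a density whose integral vanishes identically is a total derivative.
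\finprf

The expansion of the classical matrix $t(\lda)$ is computed by the usual Riccati substitution in the linear problem \cite{FT}:
$$
t(\lda)=1+\sum_{s\ge1}g^s\,[\underbrace{\Phi\Gamma|\cdots|\Phi\Gamma}_{s}],\qquad
\partial_x\Gamma+i\lda\Gamma+g\,\Gamma\Phi\Gamma=\Phi^\dagger,
$$
where the row $\Gamma$ is a series in $\lda^{-1}$ whose coefficients are densities. Hence $t_{ij}^{(r)}$ belongs to $\cn$, has dimension $r+1$, and
\begin{equation}
t_{ij}^{(r)}=-ig\,(-1)^{[i][j]}J_{ji}^{(r)}+(\text{degree}\ge4),\qquad
J_{ji}^{(r)}=\int dx\,\phi_j^\dagger p^r\phi_i .
\label{low}
\end{equation}
These functionals are conserved \cite{CR}; the identity which expresses this is polynomial in $g$, so the sign of $g$ plays no role. The longest words in a product of $J$'s form its graded symmetrization. By Lemma \ref{lem-words}, the $J$'s therefore generate a free supercommutative algebra, and by (\ref{low}) so do the $t_{ij}^{(r)}$.

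\begin{theo}\label{th-cl}
Let $(M,N)\ne(0,1)$. Every multilocal functional conserved by the classical NLSS equation is, in a unique way, a polynomial in the $t_{ij}^{(r)}$. For $(M,N)=(0,1)$, the same holds for the conserved functionals in $\cn$.
\end{theo}
The exception is necessary: for a single fermion the equation is linear, and $\int\phi_1$ is conserved. As in \cite{ZS}, the proof starts from the remark that the part of lowest degree of a conserved functional is conserved by the linear equation.

\medskip
\prf \emph{Step 1: if $(M,N)\neq(0,1)$, no local functional $\int\rho\ne0$ of non-zero excess is conserved.} Suppose there is one. We may take it of definite dimension. Its part of lowest degree $m$ is described, in Fourier variables, by a non-zero tensor-valued polynomial on the hyperplane $k_1+\dots+k_m=0$. The linear time derivative multiplies this polynomial by $i\sum\pm k_\alpha^2$, where the sign distinguishes $\phi^\dagger$ from $\phi$. If $m\ge2$, two of the signs agree, so this factor is a non-zero polynomial on the hyperplane, a contradiction.

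Hence $m=1$ and the dimension is $0$. So $\rho$ is a linear combination of the $\phi_j$, or of the $\phi_j^\dagger$. Its time derivative is $\mp2ig\int(\Phi^\dagger\Phi)\rho$, which vanishes only for $(M,N)=(0,1)$.

\emph{Step 2: if $(M,N)\neq(0,1)$, a conserved functional $Q$ lies in $\cn$.} Otherwise, consider the longest words of $Q$ among those with a non-neutral letter. They form a non-zero element of ${\cal L}^{\otimes s}$. Modulo $\cn$ and shorter words, $\partial_\tau$ acts on it factor by factor, preserving the excess of each factor. Choose a non-zero component with definite excesses, and a position $\alpha$ where the excess is not zero. Within this component, keep the part where the $\alpha$-th factor has the highest dimension. By step 1, applying $\partial_\tau$ to that factor gives a non-zero result. No other term reaches the same dimension at position $\alpha$, so $\partial_\tau Q\ne0$.

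\emph{Step 3: the lowest part of a conserved $Q\in\cn$ is a polynomial in the $J$'s.} Let this part have degree $2s>0$. By polarization it corresponds to a sesquilinear form $B$ on the Schwartz vectors of $\cf_s$, which is invariant under the free evolution $e^{i\tau\Delta}$. The words of length $s$ contribute $\int_C\varphi^\dagger q(p)\psi\,dx$ to $B(\varphi,\psi)$, for some matrix polynomial $q$. The shorter words contribute integrals of derivatives of $\varphi^\dagger$ and $\psi$ over cones of dimension $s'<s$. With the unitary Fourier transform,
$$
(e^{i\tau\Delta}\psi)(x)=(2i\tau)^{-s/2}e^{i|x|^2/4\tau}\,\widehat{\psi_\tau}(x/2\tau),
\qquad \psi_\tau=e^{i|x|^2/4\tau}\psi ,
$$
and $\psi_\tau\to\psi$ in the Schwartz space as $\tau\to+\infty$. The shorter words are thus $O(\tau^{s'-s})$, and the invariance of $B$ gives
\begin{equation}
B(\varphi,\psi)=\int_C\hat\varphi^\dagger\,q\,\hat\psi\,dk=\frac1{s!}\int_{\RR^s}\hat\varphi^\dagger\,\tilde q\,\hat\psi\,dk .
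\label{Basym}
\end{equation}
Here $\tilde q$ is the function which equals $q$ on $C$ and is invariant under simultaneous permutations of the variables and of the tensor factors.

Take $f,h\in C_c^\infty(\RR^s,V^{\otimes s})$ and $\xi\in C$. Let $\varphi$ and $\psi$ be the sums over $S_n$ of the images of $f(x-L\xi)$ and $h(x-L\xi)$. For large $L$ the shorter words do not contribute, and $B(\varphi,\psi)=\int_{\RR^s}\hat f^\dagger q\hat h$. By the Riemann--Lebesgue lemma, (\ref{Basym}) tends to $\int_{\RR^s}\hat f^\dagger\tilde q\hat h$ as $L\to\infty$. Hence $\tilde q=q$ almost everywhere, and $B(\varphi,\psi)=\frac1{s!}\int_{\RR^s}\varphi^\dagger q(p)\psi$ for all $\varphi,\psi$. The corresponding functional is an unordered integral, so it factorizes into $J$'s.

\emph{Step 4.} We may assume that $Q\in\cn$ has a definite dimension $\nu$. By step 3 and (\ref{low}), we can raise its lowest degree by subtracting a polynomial in the $t_{ij}^{(r)}$ of dimension $\nu$. A word in neutral letters of degree $2s$ has dimension at least $s$. The process therefore reaches $0$ after finitely many steps.
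\finprf

\subsection{Quantum charges}

In the quantum theory, products of derivatives of fields at one point need a prescription, because the wave functions have cusps. We use a definition which does not depend on it. A vector of $\cf_n$ is \emph{separated} if it is $C^\infty$ with compact support away from the hyperplanes $x_a=x_b$. Separated vectors are dense and belong to $\cf_n^\infty$. Between them, a normal-ordered multilocal functional has unambiguous matrix elements.

\begin{defi}\label{def-charge}
A quantum multilocal charge is a sesquilinear form $Q$ on $\cf^\infty$ such that:
\begin{itemize}
\item[(a)] on separated vectors, $Q$ is a normal-ordered multilocal functional;
\item[(b)] on each $\cf_{n'}^\infty\times\cf_n^\infty$, one has $|Q(\varphi,\psi)|\le c\,\|\Lambda^m\varphi\|\,\|\Lambda^m\psi\|$ for some $c$ and $m$;
\item[(c)] $Q(e^{i\tau H}\varphi,e^{i\tau H}\psi)=Q(\varphi,\psi)$ for all $\tau$.
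\end{itemize}
\end{defi}
For neutral densities, (b) follows from the trace theorem, whichever one-sided limits are used to define the contact terms. Nothing is assumed about the higher Hamiltonians.

We need two lemmas. A polynomial in $\End(V^{\otimes n})[k_1,\dots,k_n]$ is called \emph{invariant} if it is fixed by the simultaneous permutations of the variables and of the tensor factors.

\begin{lem}\label{lem-wall}
Let an operator from $\cf_n^\infty$ to itself act in $C$ as $q(p)$, where $q$ is a matrix polynomial of degree at most $r$. Then the part of $q$ of degree $r$ is invariant.
\end{lem}
\prf Fix $a$, and write $P=P_{a,a+1}$ and $s=s_{a,a+1}$. Let $\psi\in\cf_n$ be smooth on $\overline C$. Near an interior point of the wall $x_a=x_{a+1}$, it is locally in the domain of $H$ if and only if
\begin{equation}
(1-P)\psi=0,\qquad(1+P)(\partial_a-\partial_{a+1}-g)\psi=0\qquad\text{on the wall}.
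\label{bc}
\end{equation}
For real $k$, the function $\Psi=e^{ik\cdot x}u+e^{i(sk)\cdot x}u'$ obeys (\ref{bc}) exactly when
\begin{equation}
u'=S(k_a-k_{a+1})\,u,\qquad S(\kappa)=\frac{\kappa P+ig}{\kappa-ig}.
\label{Smat}
\end{equation}
Multiply such a $\Psi$ by a smooth compactly supported cut-off. We take it equal to $1$ near an interior point of the wall, zero near the other walls, and independent of the normal coordinate near this wall. All powers of $\Delta$ applied to the product obey (\ref{bc}), so the product defines a vector of $\cf_n^\infty$. It follows that $q(p)\Psi$ obeys (\ref{bc}), that is
$$
q(sk)\,S(k_a-k_{a+1})=S(k_a-k_{a+1})\,q(k).
$$
We replace $k$ by $Lk$, divide by $L^r$ and let $L\to\infty$. Since $S\to P$ for $k_a\ne k_{a+1}$, the lemma follows.
\finprf

\begin{lem}\label{lem-onto}
(i) The action of $Y$ on $\cf^\infty$ is faithful. Its image is the set of operators $\co(\bq)$ which preserve $\cf^\infty$.

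(ii) For fixed $n$, every operator as in Lemma \ref{lem-wall} is the action of an element of $Y$.
\end{lem}
\prf The ordered monomials in the $t_{ij}^{(r)}$, in which odd generators are not repeated, form a basis of $Y$ \cite{Gow}. By Property \ref{prop-fields}, the symbol of $t_{ij}^{(r)}$ has degree $r$ in the variables $k$. Its part of degree $r$ has a single entry, $q_1=\pm ig\,E_{ji}k_1^r$.

Consider a monomial $t_{i_1j_1}^{(r_1)}\cdots t_{i_sj_s}^{(r_s)}$, and let $r=\sum r_\alpha$. Its symbol has degree at most $r$. In the part of degree $r$, all entries are invariant and the entries beyond the $s$-th vanish. The $s$-th entry is a non-zero multiple of the graded symmetrization of $\bigotimes_\alpha E_{j_\alpha i_\alpha}k_\alpha^{r_\alpha}$. These symmetrizations form a basis of the invariant polynomials. By triangularity in $s$, the leading parts of the ordered monomials form a basis of the symbols with invariant entries. In particular, the action is faithful.

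Now let $\co(\bq)$ preserve $\cf^\infty$, and let $r$ be the degree of $\bq$. By Lemma \ref{lem-wall}, the part of degree $r$ of $\bq_{[n]}$ is invariant for all $n$. By (\ref{symb}) and induction on $s$, so is the part of degree $r$ of each $q_s$. We can thus lower the degree by subtracting an element of $Y$, and (i) follows by induction on $r$. The same induction proves (ii), since an invariant polynomial in $n$ variables is $\bq_{[n]}$ for a symbol with one invariant entry.
\finprf

\begin{theo}\label{th-qu}
For all $M$, $N$ and $g\ne0$, the quantum multilocal charges are exactly the forms $\langle\varphi,y\,\psi\rangle$ with $y\in Y$. They form an algebra isomorphic to $Y(gl(M|N))$.
\end{theo}
\prf The elements of $Y$ are charges by section \ref{sec3}. Conversely, let $Q$ be a charge, and expand the functional of (a) in words. A word vanishes on separated vectors if one of its letters contains two $\phi$'s or two $\phi^\dagger$'s. The words in the letters $\phi_i^\dagger p^r\phi_j$ add up to some $\co(\bq)$. The remaining words contain a linear letter $\phi_j$ or $\phi_j^\dagger$. Their sum $Q'$ satisfies (b) on separated vectors, and we first show that $Q'=0$.

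If not, consider the words of $Q'$ of lowest degree, and choose among them one of greatest length $s$. Take disjoint intervals $I_1>\dots>I_s$. Let $\psi$ be a product state with one particle in $I_\alpha$ whenever the $\alpha$-th letter contains a $\phi$. Define $\varphi$ in the same way from the $\phi^\dagger$'s. By the choice of the degree, a word which contributes to $Q'(\varphi,\psi)$ absorbs all the particles. By the choice of the length, it has exactly one letter in each interval. Thus $Q'(\varphi,\psi)$ is a sum of products of $s$ single integrals. It is non-zero for suitable one-particle wave functions, since the letters are independent.

A wave function $f$ attached to a linear letter enters only through $\int f$. We replace it by $L^{-1}f(x/L)$, and translate the intervals so as to keep their order. Then $Q'(\varphi,\psi)$ does not change, whereas $\|\Lambda^m\varphi\|\,\|\Lambda^m\psi\|\to0$ as $L\to\infty$. This contradicts (b). Hence $Q=\co(\bq)$ on separated vectors.

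By (b) and (c), on each pair of sectors $Q(\varphi,\psi)=\langle\Lambda^m\varphi,X\Lambda^m\psi\rangle$, where $X$ is bounded and intertwines the Hamiltonians. So $Q$ is the form of an operator $\hat Q$, and both $\hat Q$ and $\hat Q^*$ map smooth vectors to smooth vectors. If $\varphi$ is separated, testing against separated vectors shows that $\hat Q^*\varphi$ is given by the formal adjoint of (\ref{symb}). An integration by parts then gives $\hat Q\psi=\co(\bq)\psi$ for every smooth $\psi$. Thus $\co(\bq)$ preserves $\cf^\infty$, and Lemma \ref{lem-onto} applies.
\finprf

In particular the Hamiltonians $H^{(r)}$ belong to $Y$. They are central, since the action is faithful.

\subsection{The commutant of the hierarchy}

We now drop all locality assumptions. An operator which commutes with the hierarchy preserves the particle number $H^{(0)}$, so it is enough to work in $\cf_n$. Commutants are understood in the ordinary, ungraded, sense.

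\begin{theo}\label{th-comm}
For all $M$, $N$, $n$ and $g\neq0$, a bounded operator on $\cf_n$ commutes with all the $t_{ij}(\lda)$ if and only if it belongs to $\cz$. It commutes with $\cz$ if and only if it belongs to the von Neumann algebra generated by the $t_{ij}(\lda)$.
\end{theo}
\prf We first show that the commutant of $\ca_n$ on $\ch^E$ is $\cz$. Let $v_E$ be the projection of $v$ on $\ch^E$. It is symmetric, and cyclic for $\ca_n$ by Lemma \ref{lem-cyc}. By (\ref{sph}), it is cyclic for $\cz$ in $e\ch^E$. Therefore $\cz$ is maximal abelian on $e\ch^E$. If $X$ commutes with $\ca_n$, it thus coincides on $e\ch^E$ with some $z\in\cz$. Then $Xhv_E=hzv_E=zhv_E$ for all $h\in\ca_n$, and $X=z$.

By the bicommutant theorem, $\ca_n\otimes\End(V^{\otimes n})$ is weakly dense in the commutant of $\cz$ on $\ch^E\otimes V^{\otimes n}$. Let $\Pi$ be the projection on $\cf_n$. The operators $\Pi h\Pi$, with $h\in\ca_n\otimes\End(V^{\otimes n})$, are then weakly dense in the commutant of $\cz$ on $\cf_n^E$.

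Such an operator preserves $\cf_n^\infty$. Moving the permutations to the right and using $s_{ab}\psi=P_{ab}\psi$, we can write its action as a matrix polynomial in the $d_a$. By (\ref{inC}) and Lemma \ref{lem-onto}(ii), it is the action of an element of $Y$. Hence the commutant of $Y$ on $\cf_n^E$ is $\cz$.

Finally, let $X$ commute with all the $t_{ij}(\lda)$ on $\cf_n$. By Theorem \ref{th-mono}, its compression to $\cf_n^E$ commutes with the $t_{ij}(\lda)$, hence with their coefficients, and so lies in $\cz$. Letting $E\to\infty$ gives $X\in\cz$. The converse is part of Theorem \ref{th-mono}. The second statement follows by taking commutants, since $\cz$ is stable under adjoints.
\finprf

\section{Bound states and ZF algebra\label{sec5}}

\subsection{The one-component case}

A \emph{string} of length $m$ and centre $\kappa\in\RR$ is the sequence $\kappa+ig\big(j-\frac{m+1}2\big)$, $j=1,\dots,m$. All lengths are allowed if $g<0$, and only $m=1$ if $g>0$. We consider lists $\bs=((m_1,\kappa_1),\dots,(m_\ell,\kappa_\ell))$ of strings with distinct centres and $\sum m_\alpha=n$. Their concatenation is a vector $k\in\CC^n$ with distinct entries, and we write $\beta(a)$ for the number of the string containing $k_a$. We set
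$$
\ce(\bs)=\sum_ak_a^2=\sum_\alpha\Big(m_\alpha\kappa_\alpha^2-\frac{g^2}{12}(m_\alpha^3-m_\alpha)\Big),\qquad
\gamma(\bs)=\prod_{\beta(a)<\beta(b)}\frac{k_a-k_b}{k_a-k_b+ig}.
$$
Let $\Xi_n$ be the set of lists with $\kappa_1>\dots>\kappa_\ell$, with the measure
\begin{equation}
d\mu(\bs)=n!\,|g|^{n-\ell}\,|\gamma(\bs)|^2\prod_{\alpha=1}^\ell\frac{d\kappa_\alpha}{2\pi m_\alpha}.
\label{measure}
\end{equation}
The Bethe function, normalized by $\chi_\bs(0)=1$, is
$$
\chi_\bs(x)=\frac1{n!}\sum_{w\in S_n}\ \prod_{a<b}\frac{k_{w(a)}-k_{w(b)}-ig}{k_{w(a)}-k_{w(b)}}\ e^{i\sum_ak_{w(a)}x_a},\qquad x\in\overline C .
$$
We use the completeness of these functions in the following form. It is due to \cite{TW} for $g>0$, and is Theorem 2 of \cite{PS} for $g<0$. Both cases are stated in \cite{PS}, with the density of $\mu$ absorbed in the wave functions.

\begin{theo}[\cite{TW,PS}]\label{th-PS}
For $\tau>0$ and $x,x'\in\overline C$, the kernel of $\exp(-\tau H)$ composed with the symmetrizer $e$ is
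$$
\int_{\Xi_n}e^{-\tau\ce(\bs)}\,\chi_\bs(x)\,\overline{\chi_\bs(x')}\,d\mu(\bs).
$$
\end{theo}

Taking $x'=0$ gives $e^{-H}v=\int e^{-2\ce}\chi_\bs\,d\mu$ on $\overline C$. We may differentiate under the integral: $\chi_\bs(x)$ is a divided difference in $k$ of a polynomial times an exponential, so its derivatives grow polynomially in the centres, locally uniformly in $x$. By (\ref{inC}) and (\ref{def-v}), we obtain for every symmetric polynomial $z$
\begin{equation}
\langle v,z(d)\,v\rangle=\int_{\Xi_n}z(k)\,e^{-2\ce(\bs)}\,d\mu(\bs).
\label{moments}
\end{equation}

\subsection{Decomposition of the Fock space}

Given $\bs$, let $S_\bs=S_{m_1}\times\dots\times S_{m_\ell}$. The subalgebra of $\ca_n$ generated by $S_\bs$ and the $d_a$ has a character $\varepsilon$, with $\varepsilon(w)=1$ and $\varepsilon(d_a)=k_a$. We define the coinduced module $\cm_\bs$ as the space of linear forms $F$ on $\ca_n$ such that $F(bh)=\varepsilon(b)F(h)$ for all $b$ in this subalgebra. The action is $(hF)(h')=F(h'h)$.

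Restriction to $S_n$ identifies $\cm_\bs$ with the functions on $S_\bs\backslash S_n$. We put $\|F\|^2=\frac1{n!}\sum_w|F(w)|^2$, and denote by $\one$ the constant function $1$. A symmetric polynomial $z(d)$ acts on $\cm_\bs$ as the scalar $z(k)$. The next lemma is a simple case of known results on unitary induction for Hecke algebras; we give the direct proof.

\begin{lem}\label{lem-irr}
The module $\cm_\bs$ is irreducible. It satisfies $w^*=w^{-1}$ and $y_a^*=y_a+ig\sum_{b\ne a}s_{ab}$, as in (\ref{adj}).
\end{lem}
\prf The permutations clearly act unitarily. We must show that
$$
\tilde y_a=y_a+\frac{ig}2\sum_{b\ne a}s_{ab}=d_a+\frac{ig}2\sum_{b\ne a}\sgn(b-a)\,s_{ab}
$$
is self-adjoint. From $F(w\tilde y_a)=F(\tilde y_{w(a)}w)$ we get
$$
(\tilde y_aF)(w)=\kappa_{\beta(w(a))}F(w)+\frac{ig}2\sum_{b\ne a}\sgn\big(\beta(w(b))-\beta(w(a))\big)\,F(ws_{ab}),
$$
with $\sgn0=0$, because the transpositions inside a string cancel the imaginary part of $k_{w(a)}$. The sign changes under $w\to ws_{ab}$, so this operator is self-adjoint.

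It remains to show that an endomorphism $X$ of $\cm_\bs$ is a scalar. The evaluations $F\mapsto F(w)$ at the shortest coset representatives form a basis of the dual space. Since $wd_a-d_{w(a)}w$ is a combination of shorter permutations, $d_a$ is triangular in this basis, with diagonal entries $k_{w(a)}$. The $k_a$ being distinct, $F\mapsto F(1)$ spans the joint eigenspace with eigenvalues $(k_1,\dots,k_n)$. Hence $(XF)(1)=cF(1)$ for a constant $c$, and $(XF)(h)=(XhF)(1)=cF(h)$.
\finprf

Let $S^mV\subset V^{\otimes m}$ be the subspace on which all the $P_{ab}$ equal $1$. On $V\otimes S^mV$ we define
\begin{equation}
L(\lda)=1-\frac{ig\,(P_{01}+\dots+P_{0m})}{\lda+ig(m-1)/2}.
\label{Lop}
\end{equation}

\begin{theo}\label{th-dec}
There is a unitary map
$$
\cf_n\ \longrightarrow\ \int_{\Xi_n}^\oplus S^{m_1}V\otimes\dots\otimes S^{m_\ell}V\ d\mu(\bs)
$$
under which $H^{(r)}$ becomes multiplication by $\sum_ak_a^r$, and $T(\lda)$ becomes multiplication by
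\begin{equation}
L_{01}(\lda-\kappa_1)\cdots L_{0\ell}(\lda-\kappa_\ell),
\label{Tfibre}
\end{equation}
where $1,\dots,\ell$ now label the strings. The non-zero fibres are irreducible and pairwise inequivalent $Y$-modules.
\end{theo}
\prf Let $h\in\ca_n$. By Lemma \ref{lem-irr}, one element $h^*\in\ca_n$ acts as its adjoint both on $\ch^\infty$ and on all the $\cm_\bs$. We write $eh^*he=z(d)e$, using (\ref{sph}). Then
\begin{equation}
\|hv\|^2=\langle v,z(d)v\rangle,\qquad\|h\one\|^2=z(k).
\label{norms}
\end{equation}
By (\ref{moments}) and Lemma \ref{lem-cyc}, the rule $hv\mapsto e^{-\ce}h\one$ extends to an isometry
$$
U:\ch\to\int_{\Xi_n}^\oplus\cm_\bs\,d\mu(\bs).
$$
The space $\ca_nv$ is dense, stable under $H$ and made of analytic vectors, so it is a core for $H$. Hence $U$ intertwines $H$ with multiplication by $\ce$, and also their spectral projections. On $\ch^E$ it then intertwines the bounded actions of $\ca_n$.

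The space $U\ch^E$ is closed and stable under multiplication by the power sums of the $k_a$. These are real and separate the points of the bounded set $\{\ce\le E\}$. So $U\ch^E$ is stable under all bounded measurable functions. It contains the sections $e^{-\ce}h\one$ over this set, which span each fibre by Lemma \ref{lem-irr}. Therefore $U$ is onto.

We now tensor with $V^{\otimes n}$ and impose $s_{ab}=P_{ab}$. In the fibre, this condition reads $F(ws_{ab})=P_{ab}F(w)$. Thus $F\mapsto F(1)$ is a unitary map from its solutions onto the $S_\bs$-invariant tensors, which form $\bigotimes_\alpha S^{m_\alpha}V$. This map replaces $d_a$ by $k_a$. By (\ref{fact}), $T(\lda)$ becomes $R_{01}(\lda-k_1)\cdots R_{0n}(\lda-k_n)$. Next we apply Lemma \ref{lem-prod} to the one-dimensional module of each string, where every $y_a$ equals $\kappa-ig(m-1)/2$. This gives (\ref{Tfibre}) for large $|\lda|$, and by analyticity for all $\im\lda<0$.

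By Burnside's theorem, the elements $\Pi h\Pi$ in the proof of Theorem \ref{th-comm} give all the endomorphisms of a fibre. Each of them agrees with an element of $Y$ on almost every fibre, hence on every fibre by continuity. So the fibres are irreducible. They are inequivalent because the $H^{(r)}\in Y$ separate them.
\finprf

The inverse map is explicit. For $\psi\in\ch^E$ and $x\in C$, Taylor's formula gives $\psi(x)=(e^{ix\cdot d}\psi)(0)$, that is
$$
\psi(x)=\int_{\Xi_n}\big\langle\one,e^{ix\cdot d}(U\psi)(\bs)\big\rangle\,d\mu(\bs).
$$
For $g<0$, Theorem \ref{th-dec} shows that the bound states of $m$ particles form one multiplet $S^mV$, with binding energy $g^2(m^3-m)/12$, and that their scattering states are complete. They exist for all $m$ if $M\ge1$, and for $m\le N$ if $M=0$.

\subsection{Generators of all levels in terms of ZF generators}

Let ${\cal V}=\bigoplus_{m\ge1}S^mV$ if $g<0$, and ${\cal V}=V$ if $g>0$. Suppose that $\bs$ and $\bs'$ are two orderings of the same strings. By (\ref{norms}), $h\one\mapsto h\one$ is a unitary isomorphism $\cm_\bs\to\cm_{\bs'}$, and it is the only isomorphism which fixes $\one$. A state $\psi\in\cf$ thus has a component $F_\bs$ for every ordering. We put
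$$
\varphi(\bs)=\Big(\frac{n!\,|g|^{n-\ell}}{\ell!\,\prod_\alpha2\pi m_\alpha}\Big)^{1/2}\gamma(\bs)\,F_\bs(1).
$$
Exchanging two neighbouring strings conjugates their factor in $\gamma$, so $|\gamma|$ does not depend on the ordering. Hence $\psi\mapsto\varphi$ is an isometry of $\cf$ into $\bigoplus_\ell L^2(\RR^\ell,{\cal V}^{\otimes\ell})$.

\begin{prop}\label{prop-ZF}
There is a unitary matrix $S(\kappa,\kappa')$ on ${\cal V}\otimes{\cal V}$ such that the image of $\cf$ is the space of solutions of
\begin{equation}
\varphi(\dots,\kappa_{\alpha+1},\kappa_\alpha,\dots)=S_{\alpha,\alpha+1}(\kappa_\alpha,\kappa_{\alpha+1})\,\varphi(\dots,\kappa_\alpha,\kappa_{\alpha+1},\dots).
\label{exch}
\end{equation}
It obeys $S(\kappa',\kappa)S(\kappa,\kappa')=1$ and the Yang--Baxter equation in braid form. On $V\otimes V$ it is the matrix $S(\kappa-\kappa')$ of (\ref{Smat}).
\end{prop}
\prf For two strings, we define $S$ as the unitary map $F_\bs(1)\mapsto F_{\bs'}(1)$ multiplied by the phase $\gamma(\bs')/\gamma(\bs)$. In a longer list, we can coinduce in two stages, first merging the blocks $\alpha$ and $\alpha+1$. The isomorphism for these two strings then induces an isomorphism $\cm_\bs\to\cm_{\bs'}$ which fixes $\one$, so it is the one chosen above. This gives (\ref{exch}). The uniqueness of the isomorphisms gives the two identities for $S$. By Theorem \ref{th-dec}, $\varphi$ is arbitrary on $\kappa_1>\dots>\kappa_\ell$, so all solutions of (\ref{exch}) are obtained.

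For two strings of length one, the linear form which equals $1$ on $\one$ and has eigenvalues $(k_2,k_1)$ is
$$
F_{\bs'}(1)=\frac{(k_1-k_2)F_\bs(s_{12})+ig\,F_\bs(1)}{k_1-k_2+ig}.
$$
Since $\gamma(\bs')/\gamma(\bs)=(k_1-k_2+ig)/(k_1-k_2-ig)$, we recover (\ref{Smat}).
\finprf

Thus the whole of $\cf$ is the Fock representation \cite{LM} of the ZF algebra with exchange matrix $S$. For $g>0$ this is the representation used in \cite{CR}. For $g<0$ it has one multiplet of generators for each bound state. The annihilation operators are
$$
(A(\kappa)\varphi)(\kappa_1,\dots,\kappa_\ell)=\sqrt{\ell+1}\;\varphi(\kappa,\kappa_1,\dots,\kappa_\ell),
$$
and $A^\dagger(\kappa)$ denotes their adjoints. We regard (\ref{Lop}) as an operator on $V\otimes{\cal V}$.

\begin{theo}\label{th-ZF}
For every $g\neq0$ and $\im\lda<0$, as a form on states with finitely many particles,
$$
T(\lda)=\sum_{j\ge0}\frac1{j!}\int_{\RR^j}d\kappa\;
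A_1^\dagger(\kappa_1)\cdots A_j^\dagger(\kappa_j)\;X_j\;A_j(\kappa_j)\cdots A_1(\kappa_1),
$$
where
$$
X_j=\sum_{l=0}^j(-1)^{j-l}\binom jl\,L_{01}(\lda-\kappa_1)\cdots L_{0l}(\lda-\kappa_l).
$$
\end{theo}
\prf Between states $\varphi'$ and $\varphi$ with $\ell$ strings, the $j$-th term equals $\binom\ell j\int\varphi'^\dagger X_j\varphi$, where $X_j$ acts on the first $j$ strings. By binomial inversion, $\sum_j\binom\ell jX_j$ is the product (\ref{Tfibre}). The computation of (\ref{Tfibre}) did not use the order of the centres, so this product is the action of $T(\lda)$ on all of $\RR^\ell$.
\finprf

Expanding in $\lda^{-1}$ gives the generators of every level. In the repulsive case, such normal-ordered expansions were determined recursively in \cite{Rag}, and the first two levels were computed in \cite{MRSZ,CR}.

\section*{Conclusion}

The super-Yangian found in \cite{CR} accounts for all the symmetries of the NLSS hierarchy on the line, whatever the sign of the coupling. Among multilocal charges, conservation under the Hamiltonian is enough to single it out. Among bounded operators, it generates the commutant of the hierarchy, and it acts irreducibly on each joint generalized eigenspace. Once generators for the bound states are added, its ZF realization holds on the whole Hilbert space of the attractive model, which settles the point raised in \cite{MRSZ}.

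We have not expressed the canonical field in terms of this enlarged ZF algebra. Neither have we found generators for the kernel of the action on a fixed sector $\cf_n$, which for $N=0$ is the subject of a conjecture in \cite{BI}.

\appendix
\section{Appendix}

\subsection{Auxiliary spaces}

The grading is $[j]=0$ for $j\le M$ and $[j]=1$ for $j>M$. The matrix unit $E_{ij}$ has grade $[i]+[j]$, and $E_{ij}^{(a)}$ denotes its action in the $a$-th copy of $V$. All tensor products are graded. The super-permutation and the matrix of generators are
\begin{equation}
P=\sum_{i,j}(-1)^{[j]}E_{ij}\otimes E_{ji},\qquad
T(\lda)=\sum_{i,j}(-1)^{[i][j]+[j]}E_{ij}\otimes t_{ij}(\lda).
\label{def-T}
\end{equation}
The $P_{ab}$ define a unitary representation of $S_n$ on $V^{\otimes n}$. With these signs, (\ref{RTT}) is equivalent to the exchange relations of the $t_{ij}(\lda)$ in \cite{CR}.

The canonical fields obey $\phi_i(x)\phi_j^\dagger(z)-(-1)^{[i][j]}\phi_j^\dagger(z)\phi_i(x)=\delta_{ij}\delta(x-z)$. On $\cf_n$, the usual rule of second quantization is
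\begin{equation}
:\prod_{\alpha=1}^m\phi_{i_\alpha}^\dagger(x_\alpha)\phi_{j_\alpha}(z_\alpha):\ =
\sum_{a_1,\dots,a_m\ \rm distinct}\ \prod_{\alpha=1}^mE_{i_\alpha j_\alpha}^{(a_\alpha)}\,|x_\alpha\rangle\langle z_\alpha|_{a_\alpha},
\label{second}
\end{equation}
where $|x\rangle\langle z|_a$ moves particle $a$ from $z$ to $x$.

\subsection{Proof of Lemma \ref{lem-dunkl}}

By continuity, it is enough to compute on test functions. For $a<b$, put $r_{ab}=\theta_{ba}s_{ab}$ and $r_{ba}=-r_{ab}$. Then $d_a=p_a+igB_a$, with $B_a=\sum_{b\ne a}r_{ba}$.

One has $r_{ab}^2=0$, and two $r$'s with disjoint indices commute. For $a<b<c$, the identities
$$
\theta_{ba}\theta_{ca}=\theta_{cb}\theta_{ba}+\theta_{bc}\theta_{ca},\qquad
\theta_{cb}\theta_{ca}=\theta_{ca}\theta_{ab}+\theta_{cb}\theta_{ba}
$$
give $r_{ab}r_{bc}=r_{bc}r_{ac}+r_{ac}r_{ab}$ and $r_{bc}r_{ab}=r_{ac}r_{bc}+r_{ab}r_{ac}$. In other words, for all distinct $a,b,c$,
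$$
\Omega_{abc}:=r_{ab}r_{bc}+r_{bc}r_{ca}+r_{ca}r_{ab}=0 .
$$
These are the quadratic relations of \cite{FK}. They imply
$$
[B_a,B_b]=\sum_{c\ne a,b}(\Omega_{abc}-\Omega_{cba})=0,\qquad
\sum_aB_a^2=-\sum_{a<b<c}(\Omega_{abc}+\Omega_{cba})=0 .
$$
The terms of first order in $g$ are
\begin{align*}
[p_a,B_b]-[p_b,B_a]&=[p_a+p_b,r_{ab}]=0,\\
\sum_a(p_aB_a+B_ap_a)&=\sum_{a<b}[p_b-p_a,\theta_{ba}]\,s_{ab}=-2i\sum_{a<b}\delta(x_a-x_b).
\end{align*}
Both statements of the lemma follow.
\finprf

\end{document}
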